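# Corner free energy of the self-dual Potts model from two reflecting ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the partition function of the self-dual $Q$-state Potts model on a large rectangle with free boundary, for every $Q>4$ and every anisotropy, up to an exponentially small relative error. The corner term is the infinite product conjectured by Vernier and Jacobsen. The proof treats two adjacent sides of the rectangle as reflecting ends. This expresses the overlap of a Bethe vector with the free boundary as the square of a single Izergin-type determinant, whose asymptotics we then compute.

## 1 Introduction

The Bethe ansatz gives the bulk free energy of many solvable lattice models and, in its version for open chains, their surface free energy. The next term is much less understood. On a rectangle with $M$ rows and $N$ columns one expects

$$\log Z_{M,N}=MNf_b+Mf_s+Nf_s'+f_c+o(1),$$

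where $f_c$ is due to the four corners. The first three coefficients come from transfer matrix eigenvalues, whereas $f_c$ depends on an eigenvector.

We study the self-dual Potts model on the square lattice with $Q>4$ and free boundary. Put $\sqrt Q=q+q^{-1}$ with $0<q<1$. From long series expansions of the isotropic model, Vernier and Jacobsen [1] conjectured that

$$e^{f_c}=\prod_{k\ge1}\frac1{(1-q^{8k-6})(1-q^{8k-4})^4(1-q^{8k-2})}.\tag{1}$$

Baxter, who had found $f_b$ in [2], obtained the surface terms by Bethe ansatz in [3]. He also argued, from inversion relations and analyticity assumptions, that $f_c$ is independent of the anisotropy. That argument does not give its value. Corner free energies have been derived for the Ising model by free-fermion methods [4], but we know of no derivation of (1), rigorous or otherwise.

Our tool comes from domain wall partition functions. Korepin [5] characterized them by symmetry, degree and recursion, and Izergin [6] solved these conditions by a determinant. Tsuchiya [7] did the same with one reflecting end. Filali and Kitanine [8] showed that with a reflecting end even the dynamical SOS model gives a single determinant, the crossing symmetry doubling the number of interpolation points. With two reflecting ends, Kuperberg [9] found a product of two determinants. Kozlowski and Pozsgay [10] used Tsuchiya's determinant to compute the surface free energy of the XXZ chain.

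Here we apply the scheme of [8] to a corner of the Potts model. The overlap of a Bethe vector with the free boundary turns out to be the square of the determinant of [7, 8], which is a degenerate case of Kuperberg's formula. We evaluate this determinant on the ground state roots and prove (1) for all $Q>4$ and all anisotropies, together with the surface terms.

Section 2 sets up the model and its reflection algebra. Section 3 lists the properties of the overlap and solves them. Section 4 contains the asymptotic analysis and the main result, Theorem 4.1.

## 2 Potts model and reflection algebra

For real $Q>4$, the partition function on the grid with $M$ rows of $N$ vertices is

$$Z_{M,N}=\sum_G Q^{k(G)}v_1^{n_1(G)}v_2^{n_2(G)}.$$

The sum runs over spanning subgraphs $G$ with $k(G)$ components, $n_1(G)$ horizontal edges and $n_2(G)$ vertical edges. We write

$$q=e^{-\eta},\qquad [u]=\sinh u,\qquad [\lambda,\mu]=[\lambda-\mu][\lambda+\mu]=\tfrac12(\cosh2\lambda-\cosh2\mu).$$

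The self-dual line $v_1v_2=Q$, $v_i>0$, is parametrized by

$$v_1=x\sqrt Q,\qquad v_2=\frac{\sqrt Q}x,\qquad x=\frac{[2\xi]}{[\eta-2\xi]},\qquad t=e^{2\xi}\in(1,q^{-1}).$$

Exchanging rows and columns replaces $t$ by $1/(qt)$.

### 2.1 The loop weights and their symmetries

Consider $L=2N$ spins $\frac12$. Let $|\cup\rangle=q^{-1/2}|{\uparrow\downarrow}\rangle+q^{1/2}|{\downarrow\uparrow}\rangle$ and $|\cup_N\rangle=|\cup\rangle^{\otimes N}$. Let $e_i$ act as $|\cup\rangle\langle\cup|$ on the sites $i,i+1$. These operators represent the Temperley–Lieb algebra with loop weight $\sqrt Q$. Put

$$V=\prod_{j=1}^N(1+xe_{2j-1}),\qquad H=\prod_{j=1}^{N-1}(1+xe_{2j}).$$

By Euler's formula, a subgraph $G$ is bounded by $2k+n_1+n_2-MN$ loops. Hence $Z_{M,N}=Q^{MN/2}x^{-N(M-1)}\langle\cup_N|H(VH)^{M-1}|\cup_N\rangle$, that is,

$$Z_{M,N}=\Big(\frac{\sqrt Q}x\Big)^{MN}\Big(\frac x{1+x\sqrt Q}\Big)^N\langle\cup_N|(VH)^M|\cup_N\rangle.\tag{2}$$

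The matrix $R_i(u)=[\eta-u]+[u]e_i$ is a six-vertex matrix. It multiplies $\uparrow\uparrow$ and $\downarrow\downarrow$ by $[\eta-u]$. On $\uparrow\downarrow,\downarrow\uparrow$ it has diagonal entries $[\eta]e^{\pm u}$ and off-diagonal entries $[u]$. The Temperley–Lieb relations give three properties.

**1. Yang–Baxter equation**

$$R_i(u)R_{i+1}(u+v)R_i(v)=R_{i+1}(v)R_i(u+v)R_{i+1}(u).$$

**2. Unitarity**

$$R_i(u)R_i(-u)=[\eta-u][\eta+u].$$

**3. Reflection on the free boundary**

$$\langle\cup|R_1(u)=[\eta+u]\langle\cup|,\qquad \langle\cup_2|R_2(u)R_1(v)=\langle\cup_2|R_2(u)R_3(v).\tag{3}$$

### 2.2 Double row monodromy matrix and Bethe vectors

Add an auxiliary site $0$ and inhomogeneities $\theta_1,\dots,\theta_L$. As a matrix in the auxiliary site, define

$$\mathcal T(u)=\begin{pmatrix}\mathcal A&\mathcal B\\\mathcal C&\mathcal D\end{pmatrix}=R_0(u-\theta_1)\cdots R_{L-1}(u-\theta_L)\,R_{L-1}(u+\theta_L)\cdots R_0(u+\theta_1).$$

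The transfer matrix is $T(u)=q\mathcal A(u)+q^{-1}\mathcal D(u)$. Transposition changes $\theta$ into $-\theta$. We set

$$a(u)=\prod_{l=1}^L[u,\theta_l],\qquad u_j=\lambda_j+\frac\eta2,\qquad \Psi(\theta)=\mathcal B(u_1)\cdots\mathcal B(u_N)|{\Uparrow}\rangle,$$

where $|{\Uparrow}\rangle$ has all spins up.

We quote three results on Sklyanin's reflection algebra [11], in the limit of infinite boundary parameters and in our normalization. The third is Gaudin's norm formula for the open chain [12].

**(B1)** The operators $\mathcal B(u)$ commute with each other.

**(B2)** Let the $\lambda_j$ be distinct points of the interval $(0,i\pi/2)$ which satisfy

$$\mathfrak a_j:=\frac{a(\lambda_j+\eta/2)}{a(\lambda_j-\eta/2)}\prod_{k\ne j}\frac{[\lambda_j-\eta,\lambda_k]}{[\lambda_j+\eta,\lambda_k]}=1.\tag{4}$$

Then $T(u)\Psi=\Lambda(u)\Psi$, where, with $\lambda=u-\eta/2$,

$$\Lambda(u)=\frac{[2\eta-2u]}{[\eta-2u]}a(\eta-u)\prod_j\frac{[\lambda+\eta,\lambda_j]}{[\lambda,\lambda_j]}-\frac{[2u]}{[\eta-2u]}a(u)\prod_j\frac{[\lambda-\eta,\lambda_j]}{[\lambda,\lambda_j]}.$$

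**(B3)** Under the same assumptions, and with $\mathcal G_{jk}=\partial\log\mathfrak a_j/\partial\lambda_k$,

$$\Psi(-\theta)^T\Psi(\theta)=\prod_j\frac{q[\eta][2u_j]^2a(\lambda_j+\frac\eta2)a(\lambda_j-\frac\eta2)}{-[2\lambda_j]^2}\prod_{j<k}\frac{[\lambda_j+\eta,\lambda_k][\lambda_j-\eta,\lambda_k]}{[\lambda_j,\lambda_k]^2}\,\det\mathcal G.$$

Let a prime denote the chain without site 1, so that $\mathcal T=R_0(u-\theta_1)\mathcal T'R_0(u+\theta_1)$. Conservation of spin gives

$$\begin{aligned}\mathcal B(u)\,|{\downarrow}\rangle_1&=[u-\theta_1][\eta-u-\theta_1]\;|{\downarrow}\rangle_1\otimes\mathcal B'(u),\\ \langle{\uparrow}|_1\,\mathcal B(u)&=[u+\theta_1][\eta-u+\theta_1]\;\langle{\uparrow}|_1\otimes\mathcal B'(u).\end{aligned}\tag{5}$$

The Yang–Baxter equation gives

$$R_i(\theta_{i+1}-\theta_i)\Psi(\dots,\theta_i,\theta_{i+1},\dots)=[\eta+\theta_i-\theta_{i+1}]\,\Psi(\dots,\theta_{i+1},\theta_i,\dots).\tag{6}$$

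Now take $\theta=(\xi,-\xi,\dots,\xi,-\xi)$ and $u=\xi$. Half of the factors of $\mathcal T$ become $R_i(0)=[\eta]$, and closing the auxiliary line turns $R_0(2\xi)$ into $[2\eta-2\xi]$. Thus

$$T(\xi)=[\eta][2\eta-2\xi]\big([\eta][\eta-2\xi]\big)^{2N-1}\,VH.$$

By (B2), $\Psi(\theta)$ and $\Psi(-\theta)^T$ are right and left eigenvectors of $VH$, if nonzero, with eigenvalue

$$\tau=\prod_j\frac{[\xi+\eta/2,\lambda_j]}{[\xi-\eta/2,\lambda_j]}.\tag{7}$$

## 3 Partition function with two reflecting ends

In this section the $\lambda_j$ are arbitrary and $\theta=(\xi_1,-\xi_1,\dots,\xi_N,-\xi_N)$. The overlap $\langle\cup_N|\Psi\rangle$ is a six-vertex partition function with reflecting ends on two adjacent sides and domain walls on the other two. We normalize it as

$$W_N=\frac{\langle\cup_N|\Psi(\theta)\rangle}{\prod_j[2u_j][\eta+2\xi_j]},\qquad W_0=1.$$

It has the following properties.

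**i)** *$W_N$ is symmetric in the $\lambda_j$.* This is (B1).

**ii)** *$W_N$ is a polynomial of degree at most $2N-1$ in $\cosh2\lambda_1$.* By i) we may let $\mathcal B(u_1)$ act first. Induction on $L$ shows that the eigenvalues of $\mathcal A$ and $\mathcal D$ on $|{\Uparrow}\rangle$ are

$$a(\eta-u)\qquad\text{and}\qquad\frac{[\eta]e^{-2u}a(\eta-u)-q[2u]a(u)}{[\eta-2u]}.$$

Using these values and (5), the component of $\mathcal B(u)|{\Uparrow}\rangle$ with its down spin at site $j$ is

$$[\eta][2u]e^{-\theta_j}\prod_{l<j}[u+\theta_l][\eta-u+\theta_l]\cdot\frac{e^{-u}[\eta-u+\theta_j]a_j(\eta-u)-e^{u-\eta}[u+\theta_j]a_j(u)}{[\eta-2u]},$$

where $a_j(u)=\prod_{l>j}[u,\theta_l]$. After division by $[2u]$, this is a Laurent polynomial of degree at most $L-1$ in $e^{\pm2u}$. It is invariant under the crossing $u\mapsto\eta-u$, which is $\lambda\mapsto-\lambda$.

**iii)** *$W_N$ is symmetric in the $\xi_k$.* By (6), the operator

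$$R_2(-\xi_1-\xi_2)R_1(\xi_2-\xi_1)R_3(\xi_1-\xi_2)R_2(\xi_1+\xi_2)$$

exchanges the first two pairs of inhomogeneities in $\Psi$, with the factor $\prod_{\pm,\pm}[\eta\pm\xi_1\pm\xi_2]$. By (3) and unitarity it multiplies $\langle\cup_N|$ by the same factor. Any two neighbouring pairs are treated in this way.

**iv)** *$W_N$ is even in each $\xi_k$.* Apply (6) with $R_{2k-1}(-2\xi_k)$ and use the first relation in (3).

**v)** *Recursion.* At $u_1=-\xi_1$ the last factor of $\mathcal T(u_1)$ is a scalar, and

$$\mathcal B(u_1)|{\Uparrow}\rangle=[\eta]^2[2u_1][\eta+2\xi_1]\prod_{k\ge2}[\xi_1+\eta,\xi_k]^2\;|{\downarrow\uparrow\cdots\uparrow}\rangle.$$

The first line of (5) removes site 1. The covector $\langle\cup|$ then forces site 2 to be up, with weight $q^{1/2}$, and the second line of (5) removes that site. Hence

$$W_N\big|_{\lambda_1=-\xi_1-\eta/2}=q^{1/2}[\eta]^2\prod_{j\ge2}[\lambda_j,\xi_1-\tfrac\eta2]^2\,[\xi_1+\eta,\xi_j]^2\;W_{N-1},$$

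where $W_{N-1}$ depends on the variables with index at least 2.

**Lemma 3.1.** *Properties i)–v) and the value $W_0=1$ determine $W_N$.*

Indeed, by iii)–v), $W_{N-1}$ determines $W_N$ at the $2N$ points $\cosh2\lambda_1=\cosh(2\xi_k\pm\eta)$. These are distinct for generic $\xi_k$, and by ii) they suffice. ∎

**Theorem 3.1.** *We have $W_N=(q^{1/2}[\eta]^2)^N\,\Omega_N^2$, where*

$$\Omega_N=\frac{\prod_{j,k}[\lambda_j,\xi_k+\frac\eta2][\lambda_j,\xi_k-\frac\eta2]}{\prod_{j<k}[\lambda_j,\lambda_k][\xi_k,\xi_j]}\;\det_{j,k}\frac1{[\lambda_j,\xi_k+\frac\eta2][\lambda_j,\xi_k-\frac\eta2]}.\tag{8}$$

We check the conditions of the lemma. The function $\Omega_N$ is symmetric in both sets of variables, even in each $\xi_k$, and polynomial of degree at most $N-1$ in each $\cosh2\lambda_j$. At $\lambda_1=-\xi_1-\eta/2$ only the entry $(1,1)$ and its minor contribute. The identity

$$[\xi_1+\tfrac\eta2,\xi_k+\tfrac\eta2]\,[\xi_1+\tfrac\eta2,\xi_k-\tfrac\eta2]=[\xi_1,\xi_k]\,[\xi_1+\eta,\xi_k]$$

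then gives $\Omega_N=\pm\prod_{j\ge2}[\lambda_j,\xi_1-\frac\eta2][\xi_1+\eta,\xi_j]\;\Omega_{N-1}$. Squaring yields v). ∎

Combining the theorem with (B3), we obtain the weight of a Bethe state in (2).

**Corollary 3.1.** *Let all $\xi_k$ equal $\xi$, and let the $\lambda_j$ be as in (B2), with $\det\mathcal G\neq0$. Then $w=\langle\cup_N|\Psi(\theta)\rangle\langle\cup_N|\Psi(-\theta)\rangle/\Psi(-\theta)^T\Psi(\theta)$ is given by*

$$w=\big([\eta]^3[\eta+2\xi][\eta-2\xi]\big)^N\frac{\Omega_N^4}{\det\mathcal G}\prod_j\frac{-[2\lambda_j]^2}{a(\lambda_j+\frac\eta2)a(\lambda_j-\frac\eta2)}\prod_{j<k}\frac{[\lambda_j,\lambda_k]^2}{[\lambda_j+\eta,\lambda_k][\lambda_j-\eta,\lambda_k]}.\tag{9}$$

## 4 Corner free energy

**Theorem 4.1.** *Let $Q>4$ and $v_1v_2=Q$ with $v_1,v_2>0$. There is $c>0$ such that, as $M,N\to\infty$,*

$$\log Z_{M,N}=MNf_b+Mf_s(t)+Nf_s\Big(\frac1{qt}\Big)+f_c+O\big((M+N)e^{-c\min(M,N)}\big),$$

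*where*

$$f_b=\log\frac{t^2\sqrt Q}x+2\sum_{k\ge1}\frac{q^{2k}(t^{2k}-t^{-2k})}{k(1+q^{2k})},\qquad f_s(t)=-\sum_{k\ge1}\frac{q^{2k}(1-q^{2k})(t^{2k}-t^{-2k})}{k(1+q^{4k})},$$

$$f_c=\sum_{k\ge1}\frac{q^{2k}+4q^{4k}+q^{6k}}{k(1-q^{8k})}.$$

The last series is the logarithm of the product (1). The proof occupies the rest of this section. Positive constants $c,C$ are independent of $M,N$ and may change from line to line.

### 4.1 The Bethe roots

We use a nonlinear integral equation of the kind introduced in [13]; see [14] for rigorous results on the periodic chain. Put $z_j=e^{2\lambda_j}$ and

$$P(z)=\prod_j(1-zz_j)(1-z/z_j),\qquad\tilde P(z)=(1-z^2)P(z),\qquad A(z)=(1-zt)(1-z/t),$$

$$p_k=\sum_j(z_j^k+z_j^{-k}),\qquad s_k(z)=z^k-z^{-k}.$$

Then $\mathfrak a_j=\mathfrak a(z_j)$ identically in the $z_j$, where

$$\mathfrak a(z)=z^{2N+2}\frac{E(z)}{E(1/z)},\tag{10}$$

$$E(z)=\frac{P(q^2z)}{A(qz)^{2N}(1-q^2z^2)}.\tag{11}$$

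Write $\log E=\sum_{k\ge1}E_kz^k/k$ and $\nu=z\mathfrak a'/\mathfrak a$, and define

$$\chi_k=1+(-1)^k,\qquad r_k=\frac{t^k+t^{-k}}{q^k+q^{-k}},\qquad b_k=-\chi_k\frac{1-q^k}{1+q^{2k}}.$$

In this subsection we keep $\beta=2\xi/\eta\in(0,1)$ fixed, so that $t=q^{-\beta}$, and let $q$ vary in an interval $(0,q_0]$ with $q_0<1$.

**Lemma 4.1.** *There are $\rho\in(q_0^{1-\beta},1)$ and $N_0$ such that, for $N\ge N_0$, equations (4) have a solution continuous in $q$ with the following properties.*

*(a) The $z_j$ are distinct points of the open upper half of the unit circle, and $\nu(z_j)>0$.*

*(b) $p_k=2Nr_k+b_k+O(ke^{-cN}\rho^{-k/2})$ and $E_k=2Nr_k+b_k+\chi_k+O(e^{-cN}\rho^k)$.*

*(c) $|\mathfrak a|\le e^{-cN}$ on $|z|=\rho$. In the annulus $\rho\le|z|\le\rho^{-1}$,*

$$\tilde PE=(1-\mathfrak a)\big(1+O(e^{-cN})\big).$$

To prove this, consider $D(z)=1+\sum_kr_k(z^k+z^{-k})$. The function $\cosh\beta\omega/\cosh\omega$ has a positive Fourier transform, so $D>0$ on the unit circle by Poisson summation. Also $D\to1$ as $q\to0$. We can therefore choose $\rho$ so that $\operatorname{Re}D\ge c$ in the annulus, uniformly in $q$.

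Let $h=(h_k)$ be a real sequence with $\|h\|=\sum_k|h_k|\rho^{-k}\le1$. Define $E$ by

$$E_k=2Nr_k+b_k+\chi_k+h_k,$$

and define $\mathfrak a$ by (10). In the annulus $\nu=2ND+O(1)$, so $\operatorname{Re}\nu\ge cN$ for large $N$. Since $|\mathfrak a|=1$ on the unit circle, $\log|\mathfrak a|$ has the sign of $\log|z|$, and $|\mathfrak a|\le e^{-cN}$ for $\rho\le|z|\le\sqrt\rho$.

On the unit circle the argument of $\mathfrak a$ increases, by $2\pi(2N+2)$ in total. So $1-\mathfrak a$ has exactly $2N+2$ zeros in the annulus, all simple. They are $\pm1$ and $z_j^{\pm1}$, with $z_j$ as in (a).

Compute the power sums of these zeros by the argument principle on the circles $|z|=\rho^{\pm1/2}$, using $\mathfrak a(1/z)=1/\mathfrak a(z)$. The result is

$$p_k+\chi_k=E_k-\delta_k,\qquad\delta_k=-\frac k{2\pi i}\oint_{|z|=\sqrt\rho}s_k(z)\log(1-\mathfrak a(z))\frac{dz}z.\tag{12}$$

Thus $\delta_k$ is real and $|\delta_k|\le Cke^{-cN}\rho^{-k/2}$. The same bound holds for its Lipschitz constant in $h$.

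Relation (11) reads $E_k=-q^{2k}p_k+2Nq^k(t^k+t^{-k})+\chi_kq^k$. By (12) it is equivalent to

$$h_k=\frac{q^{2k}}{1+q^{2k}}\,\delta_k.$$

As $q<\rho$, the right side is a contraction of the unit ball for large $N$, uniformly in $q$. Its fixed point is continuous in $q$ and satisfies $\|h\|\le Ce^{-cN}$. This gives a solution of (4) with (a) and (b).

Finally, $\tilde PE/(1-\mathfrak a)$ is holomorphic in the annulus and invariant under $z\mapsto1/z$. On $|z|=\rho$ it equals $1+O(e^{-cN})$, because $\log(\tilde PE)=\sum_k\delta_kz^k/k$ there. The maximum principle gives (c). ∎

Differentiating (10) and (11), we find

$$\mathcal G_{jk}=2\nu(z_j)\delta_{jk}-2\sum_{m\ge1}q^{2m}s_m(z_j)s_m(z_k).\tag{13}$$

The numbers $s_m(z_j)$ are imaginary, so $\mathcal G$ is positive definite. By (B3), the Bethe vectors are nonzero. Formula (7) becomes

$$\tau=t^{2N}\,P(q/t)/P(qt).\tag{14}$$

**Lemma 4.2.** *For this solution, $\tau$ is the largest eigenvalue of $VH$ at zero magnetization, and $\langle\cup_N|(VH)^M|\cup_N\rangle\sim w\tau^M$ as $M\to\infty$.*

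We argue by continuity, as in [15]. In this sector $VH$ is nonnegative and irreducible, with positive diagonal, so the Perron–Frobenius theorem applies. The set of $q$ for which the continuous eigenvalue $\tau$ is the simple largest one is both open and closed in $(0,q_0]$. It remains to see that this set is not empty.

Each $e_i$ occurs only once in $VH$, so only diagonal entries contribute to the trace:

$$\operatorname{tr}VH=\sum_{\text{spins}}(1+x/q)^{\#(\uparrow\downarrow)}(1+xq)^{\#(\downarrow\uparrow)},$$

where $\#$ counts neighbouring pairs. As $q\to0$ with $N$ fixed, $x/q\sim t^2\to\infty$ and $xq\to0$. Only $\uparrow\downarrow\cdots\uparrow\downarrow$ has $N$ pairs $\uparrow\downarrow$, so $\operatorname{tr}VH\sim t^{2N}$. By (14), also $\tau\sim t^{2N}$. All eigenvalues of $VH$ are positive, since $V$ and $H$ are positive definite. Hence $\tau$ is the largest for small $q$. ∎

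From now on $q=q_0$ is fixed. Inserting Lemma 4.1(b) in (14) gives

$$N\log(\sqrt Q/x)+\log\tau=Nf_b+f_s(t)+O(e^{-cN}).\tag{15}$$

### 4.2 The two determinants

Put $\Gamma=\sum_{m\ge1}\log(1+q^{2m})$.

**Lemma 4.3.** $\ \log\det\mathcal G=\sum_j\log2\nu(z_j)+\Gamma+O(e^{-cN})$.

By (13) and the identity $\det(1+XY)=\det(1+YX)$,

$$\frac{\det\mathcal G}{\prod_j2\nu(z_j)}=\det_{m,l\ge1}\Big(\delta_{ml}-q^{m+l}\sum_j\frac{s_m(z_j)s_l(z_j)}{\nu(z_j)}\Big).$$

Twice the sum over $j$ is the sum of the residues of $s_ms_l\,\mathfrak a/(z(\mathfrak a-1))$ in the annulus. The ratio $\mathfrak a/(\mathfrak a-1)$ is exponentially close to $1$ on the outer circle and to $0$ on the inner one. The constant term of $s_ms_l$ is $-2\delta_{ml}$. So the sum over $j$ equals $-\delta_{ml}+O(e^{-cN}\rho^{-m-l})$. The errors are summable since $q<\rho$, and the lemma follows. ∎

We now compare $\Omega_N$ with an elliptic Cauchy determinant. Similar factorizations were used for the periodic chain in [16] and, heuristically, for Izergin's determinant in [17]. For $|z|=1$ and $1<y<q^{-1}$ let

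$$F(z,y)=\sum_{k\ge1}q^ks_k(z)s_k(y),\qquad K(z,y)=\sum_{k\ge1}\frac{s_k(z)s_k(y)}{q^k+q^{-k}}.$$

With $t_k=e^{2\xi_k}$, a partial fraction expansion shows that the matrix entries in (8) are

$$\frac8{[\eta]}\,\frac{F(z_j,t_k)}{s_1(z_j)s_1(t_k)}.\tag{16}$$

Write $(z;p)=\prod_{i\ge0}(1-zp^i)$, $\vartheta(z)=(z;q^2)(q^2/z;q^2)$ and $g(z)=\vartheta(z)\vartheta(-z)/z$. The addition theorem for the Jacobi function dn states that

$$K(z,y)=\kappa\,\frac{g(z)g(y)}{\vartheta(qzy)\vartheta(qz/y)},\tag{17}$$

with a constant $\kappa\ne0$. Indeed, both sides change sign under $z\mapsto q^2z$, have the same simple poles, vanish at $z=\pm1$, and are symmetric in $z,y$.

The elliptic function $Y(z)=\vartheta(z)^2/(z\vartheta(qz)^2)$ satisfies $Y(1/z)=Y(z)$ and

$$Y(z)-Y(y)=\vartheta(q)^2\,\frac{\vartheta(zy)\vartheta(z/y)}{z\,\vartheta(qz)^2\vartheta(qy)^2}.\tag{18}$$

As a function of $z$, the kernel $K(z,y)$ is therefore proportional to $\gamma(z)/(Y(z)-Y(qy))$, where $\gamma(z)=g(z)/\vartheta(qz)^2$. Cauchy's determinant formula gives

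$$\det K(z_j,t_k)=\pm\kappa^Nq^{\binom N2}\,\frac{\prod_jg(z_j)g(t_j)\prod_{j<k}\Delta(z_j,z_k)\Delta(t_j,t_k)}{\prod_{j,k}\vartheta(qz_jt_k)\vartheta(qz_j/t_k)},\tag{19}$$

where $\Delta(z,y)=\vartheta(zy)\vartheta(z/y)/z$.

**Lemma 4.4.** *In the limit where all $t_k$ tend to $t$,*

$$\frac{\det F(z_j,t_k)}{\det K(z_j,t_k)}=e^\Gamma\big(1+O(e^{-cN})\big).$$

First take distinct $t_k$ near $t$. The functions $K(\cdot,t_k)$ span the space

$$\mathcal E=\Big\{\gamma\,\frac{U(Y)}{\prod_k(Y-Y(qt_k))}\ :\ U\text{ a polynomial of degree less than }N\Big\}.$$

Let $\Pi f$ be the element of $\mathcal E$ which agrees with $f$ at the points $z_j$, and expand $\Pi s_l=\sum_k\Pi_{kl}s_k$ on the unit circle. Define $J$ by $Js_k=q^ks_k$. Then $F(\cdot,y)=(1+J^2)K(\cdot,y)$, so

$$\frac{\det F(z_j,t_k)}{\det K(z_j,t_k)}=\det{}_{\mathcal E}(1+\Pi J^2)=\det_{k,l\ge1}\big(\delta_{kl}+q^{k+l}\Pi_{kl}\big).\tag{20}$$

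Since $\rho>qt$, the function $Y$ maps the annulus two-to-one onto a Jordan domain which avoids the points $Y(qt_k)$. The quotient $s_l/\gamma$ is holomorphic in the annulus and invariant under $z\mapsto1/z$, so it is a holomorphic function of $Y$. Hermite's remainder formula gives, for $|z|=1$,

$$s_l(z)-\Pi s_l(z)=\pm\frac1{2\pi i}\oint_{|y|=\rho}\frac{\gamma(z)\omega(z)}{\gamma(y)\omega(y)}\,\frac{s_l(y)\,dY(y)}{Y(y)-Y(z)},\qquad\omega=\prod_j\frac{Y-Y(z_j)}{Y-Y(qt_j)}.\tag{21}$$

Both (20) and (21) pass to the limit $t_k\to t$. In that limit, by (18), $\omega(z)$ is a constant multiple of $z^{-N}P(z)S(z)S(1/z)$, where

$$S(z)=\prod_{i\ge0}\frac{P(q^{2i+2}z)}{A(q^{2i+1}z)^N},\qquad\log S(z)=\sum_k\frac{Nq^k(t^k+t^{-k})-q^{2k}p_k}{k(1-q^{2k})}z^k.$$

Lemma 4.1(b) gives $\log S=\frac12\log E+O(1)$ for $|z|\le\rho^{-1}$. By Lemma 4.1(c) and (10), it follows that, up to a common constant and to factors bounded above and below,

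$$|\gamma\omega|\asymp|1-\mathfrak a|\,|\mathfrak a|^{-1/2}$$

in the annulus. The right side is at most $2$ on $|z|=1$ and at least $e^{cN}$ on $|z|=\rho$. Then (21) yields $|\Pi_{kl}-\delta_{kl}|\le Ce^{-cN}\rho^{-l}$. Inserting this in (20) proves the lemma. ∎

### 4.3 The constant term

Write $X\simeq X'$ if $X-X'=\alpha N^2+\alpha'N+O(e^{-cN})$ with $\alpha,\alpha'$ independent of $N$. Lemma 4.1(b) gives the following rules. If $c_k=O((qt)^k)$ and $d_k=O(q^{2k})$, then

$$N\sum_kc_kp_k\simeq0,\qquad\sum_kd_kp_k^2\simeq\sum_kd_kb_k^2,\qquad\sum_kd_kp_{2k}\simeq\sum_kd_kb_{2k}.$$

We also use

$$\sum_{i<j}(z_i^k+z_i^{-k})(z_j^k+z_j^{-k})=\tfrac12(p_k^2-p_{2k})-N.$$

**Lemma 4.5.** $\ \log w\simeq f_c$.

We go through the factors of (9). The prefactor contributes $\simeq0$. So does $\prod_ja(\lambda_j+\frac\eta2)a(\lambda_j-\frac\eta2)$, by the first rule.

For $\Omega_N$, combine (8), (16), (19) and Lemma 4.4. The factors which involve only the $t_k$ tend to $c_1^Nc_2^{N(N-1)/2}$, with nonzero $c_1,c_2$. The factors which couple $z_j$ to $t$ contribute $\simeq0$, by the first rule. The remaining ones are

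$$\frac{g(z_j)}{s_1(z_j)}=-(q^4z_j^2;q^4)(q^4z_j^{-2};q^4),\qquad\frac{\Delta(z_i,z_j)}{[\lambda_i,\lambda_j]}=4\prod_{\pm,\pm}(q^2z_i^{\pm1}z_j^{\pm1};q^2).$$

Expanding their logarithms gives

$$\log|\Omega_N|\simeq\Gamma+\sum_k\frac{q^{2k}}{2k}\Big(\frac{b_{2k}}{1+q^{2k}}-\frac{b_k^2}{1-q^{2k}}\Big).\tag{22}$$

Next, $[\lambda_i+\eta,\lambda_j][\lambda_i-\eta,\lambda_j]=(4q^2)^{-2}\prod_{\pm,\pm}(1-q^2z_i^{\pm1}z_j^{\pm1})$. Therefore

$$-\sum_{i<j}\log\big([\lambda_i+\eta,\lambda_j][\lambda_i-\eta,\lambda_j]\big)\simeq\sum_k\frac{q^{2k}}{2k}(b_k^2-b_{2k}).\tag{23}$$

Finally,

$$\prod_j(-[2\lambda_j]^2)\prod_{i<j}[\lambda_i,\lambda_j]^2=4^{-N^2}\prod_j|\tilde P'(z_j)|,$$

and Lemma 4.1(c) gives $|\tilde P'(z_j)E(z_j)|=\nu(z_j)(1+O(e^{-cN}))$. The numbers $\nu(z_j)$ cancel against those in Lemma 4.3, so

$$\log\frac{\prod_j|\tilde P'(z_j)|}{\det\mathcal G}\simeq-\Gamma-\sum_k\frac{E_kp_k}{2k}\simeq-\Gamma-\sum_k\frac{b_k(b_k+\chi_k)}{2k}.\tag{24}$$

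Add four times (22) to (23) and (24). Only the $b_k$ with even index are nonzero. With $y=q^{2k}$ and $B=b_{2k}=-2(1-y)/(1+y^2)$, we obtain

$$\log w\simeq3\Gamma+\sum_k\frac1k\Big\{\frac{2yB}{1+y}-\frac{y^2B^2}{1-y^2}+\frac{y^2B^2}4-\frac{yB}2-\frac{B(B+2)}4\Big\}.$$

The expression in braces equals

$$-\frac{(1+y^2)^2}{4(1-y^2)}B^2-\frac{(1-y)^2}{2(1+y)}B=-\frac{2y(1-y)^2}{1-y^4}.$$

Euler's identity $\prod_m(1+q^{2m})=\prod_m(1-q^{4m-2})^{-1}$ gives $\Gamma=\sum_k\frac1k\,\frac y{1-y^2}$. Hence

$$\log w\simeq\sum_k\frac1k\,\frac{3y(1+y^2)-2y(1-y)^2}{1-y^4}=\sum_k\frac1k\,\frac{y+4y^2+y^3}{1-y^4}=f_c.\qquad∎$$

### 4.4 From the strip to the rectangle

It remains to make Lemma 4.2 quantitative. Let $\phi_G$ be the random-cluster measure with free boundary on a subgraph $G$ of the square lattice. We use its monotonicity in $G$ and its domain Markov property [18]. We also use exponential decay: for $Q>4$ and $v_1v_2=Q$, the free measure on the whole lattice connects a given vertex to distance $n$ with probability at most $e^{-cn}$. This is proved in [15] for $v_1=v_2$ and in [19] in general.

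Build the row $M+1$ by adding $N$ vertices and then $2N-1$ edges, one at a time. Adding an edge $e$ multiplies the partition function by $1/\phi_G(e\text{ closed})$, where $G$ is the resulting graph. This probability is bounded below by a positive constant.

Let $G'$ be obtained from $G$ by adding any number of rows at the opposite end. Under $\phi_{G'}$, condition on the clusters of the added vertices. Except with probability $Ce^{-cM}$, they avoid the endpoints of $e$. In that case the rest of the configuration has the free measure of a subgraph of $G$. Monotonicity then gives

$$0\le\phi_{G'}(e\text{ open})-\phi_G(e\text{ open})\le Ce^{-cM}.$$

It follows that $\log(Z_{M+1,N}/Z_{M,N})$ is within $CNe^{-cM}$ of its limit as $M\to\infty$. We sum these differences over $M$ and use (2), (15) and Lemmas 4.2 and 4.5:

$$\log Z_{M,N}=MNf_b+Mf_s(t)+\alpha N^2+\alpha'N+f_c+O\big(Me^{-cN}+Ne^{-cM}\big),$$

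with constants $\alpha,\alpha'$.

The same expansion holds with $M,N$ exchanged and $t$ replaced by $1/(qt)$. The two polynomials in $M,N$ have degree at most two, and their difference tends to zero along every ray $M=kN$. They therefore coincide. Thus $\alpha=0$ and $\alpha'=f_s(1/(qt))$, which proves Theorem 4.1. ∎

## Conclusion

We have proved the Vernier–Jacobsen formula for the corner free energy of the self-dual square-lattice Potts model for all $Q>4$, and with it Baxter's prediction that this term does not depend on the anisotropy. The corner is accessible because a second reflecting end only squares the determinant produced by the first.

As $Q\to4$ we have $f_c\sim\pi^2/(8\eta)$. In the isotropic model this is asymptotically a quarter of the logarithm of the correlation length computed in [15], in agreement with the conformal prediction of Cardy and Peschel [20] for central charge one.

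The critical range $Q\le4$ is not covered here. Theorem 3.1 remains valid there, but the roots spread over the whole line, and Lemmas 4.1 and 4.4 would need new estimates near its ends. Formula (9) is a natural starting point for proving the logarithmic corner term of [20]. The conjectures of [1] for other lattices and boundary weights also remain to be treated.
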